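\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[english]{babel}
\numberwithin{equation}{section}

\def\e{{\rm e}}
\def\p{{\rm p}}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\cC{\mathcal C}
\def\cD{\mathcal D}
\def\cE{\mathcal E}
\def\cL{\mathcal L}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}

\newtheorem{opr}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{exa}{Example}
\newenvironment{exam}{\begin{exa}\rm}{\end{exa}}
\newtheorem{remark}{Remark}
\newenvironment{rem}{\begin{remark}\rm}{\end{remark}}
\newenvironment{pf}{\par\noindent\textsc{Proof:}}{\hfill$\square$\par\medskip}

\begin{document}

\title{On all rational bi-Hamiltonian structures\\ for the periodic Toda lattice.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find all rational Poisson pencils with independent eigenvalues which contain the canonical bracket and keep the integrals of the periodic Toda lattice with $n\ge5$ particles in involution. The same list contains all such polynomial pencils for every $n\ge3$. For $n=4$ we construct a rational pencil outside the list.
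\end{abstract}

\section{Introduction}

Two Poisson bi-vectors $P_0$ and $P_1$ on a manifold $M$ are compatible if their Schouten bracket vanishes. They then span a Poisson pencil and define a bi-Hamiltonian structure on $M$. In the terminology of \cite{ts07}, an integrable system is bi-integrable if its integrals satisfy
\begin{equation}\label{bi-inv}
\{H_i,H_j\}_0=\{H_i,H_j\}_1=0,\qquad i,j=1,\ldots,n .
\end{equation}
The flows are not required to preserve $P_1$.

Tsiganov \cite{ts07} showed that separated variables always give such a pencil. From the variables of Moser \cite{mos75} and Sklyanin \cite{skl85} he obtained two incompatible pencils for the Toda lattice. In \cite{ts07a} the first of them is included in a hierarchy and twisted by constant matrices. Brackets on symmetric products which contain an arbitrary polynomial in two variables are due to Vanhaecke \cite{van98}, and doubling of divisors is used to produce canonical transformations of other systems in \cite{ts18}. These papers give constructions. We know of no earlier result which says what the other pencils of the periodic lattice can be.

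The aim of this note is to determine them. We consider tensors $P_1$ which are rational in $p_i$ and $\e^{q_i}$, of arbitrary degree, and whose recursion operator has $n$ independent eigenvalues. We prove the following.
\begin{itemize}
\item For $n\ge5$ these tensors form exactly two families, each containing one of the two tensors of \cite{ts07} (Theorem \ref{main}). One of the parameters is an integer $m\ge1$, which comes from multiplication by $m$ on the Jacobian.
\item For every $n\ge3$ the polynomial tensors belong to these families and have $m=1$. Among them there is a continuum of pairwise incompatible ones (Proposition \ref{incomp}).
\item In the first statement the bound $n\ge5$ cannot be lowered (Example \ref{four}).
\end{itemize}

The proof attaches an algebraic curve to an arbitrary pencil, identifies it with the spectral curve, and then recovers the separated variables. The last step uses Hurtubise's idea of reading a symplectic surface from a 2-form of rank two on a family of curves \cite{hur96}.

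\section{Poisson pencils and separation of variables}

Let $M$ be a smooth irreducible complex algebraic variety of dimension $2n$ with a symplectic form $\omega=P_0^{-1}$, and let $H=(H_1,\ldots,H_n)$ be independent regular functions in involution. Local statements below refer to a neighbourhood of a generic point.

\begin{opr}
A rational bi-vector $P_1$ is admissible if it is Poisson, is compatible with $P_0$, satisfies (\ref{bi-inv}), and the recursion operator $N=P_1P_0^{-1}$ has $n$ functionally independent eigenvalues $\nu_1,\ldots,\nu_n$.
\end{opr}
The polynomial $\Delta(\nu)=\prod(\nu-\nu_j)=\det(N-\nu)^{1/2}$ has coefficients in the field $\C(M)$ of rational functions.

\begin{prop}\label{split}
A rational bi-vector $P_1$ is admissible if and only if locally
\begin{equation}\label{dec}
\omega=\sum_{j=1}^n\omega_j,\qquad \omega(N\cdot,\cdot)=\sum_{j=1}^n\nu_j\,\omega_j ,
\end{equation}
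where the 2-forms $\omega_j$ vanish on the level sets of $H$ and
\begin{equation}\label{dec2}
d\omega_j=0,\qquad \omega_j\wedge\omega_j=0,\qquad d\nu_j\wedge\omega_j=0,\qquad d\nu_j\ne0 .
\end{equation}
\end{prop}
\begin{pf}
According to \cite[Proposition 2.5]{fp03}, an admissible tensor has Darboux--Nijenhuis coordinates, in which (\ref{dec}) holds with $\omega_j=d\mu_j\wedge d\nu_j$. By \cite[Theorem 3.1]{fp03}, condition (\ref{bi-inv}) means that the tangent spaces to the level sets are $N$-invariant. An invariant Lagrangian subspace is a sum of lines $\ell_1,\ldots,\ell_n$, one in each eigenplane of $N$, so every $\omega_j$ vanishes on it.

Conversely, (\ref{dec2}) and the Darboux theorem give $\omega_j=d\mu_j\wedge d\nu_j$. In these coordinates $P_1$ is diagonal, and it is Poisson and compatible with $P_0$ by \cite[Proposition 2]{ts07}. The form $\omega(N\cdot,\cdot)$ vanishes on the Lagrangian level sets, so their tangent spaces are $N$-invariant.
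\end{pf}

We have $\omega_j=\omega(\pi_j\cdot,\cdot)$, where $\pi_j$ is the spectral projector of $N$. Hence the coefficients of $\omega_j$ lie in $\C(M)(\nu_j)$, and conjugate eigenvalues have conjugate forms.

A closed 2-form which vanishes on the level sets can be written as $\sum\alpha_k\wedge dH_k$. The restrictions of the $\alpha_k$ to the level sets are uniquely defined and closed. We call them the \emph{components} of the form. If all components vanish, the form equals $\sum\beta_{ik}(H)\,dH_i\wedge dH_k$, and we call it \emph{basic}. We write $\alpha_k$ for the components of $\omega$ and $\alpha_{jk}$ for those of $\omega_j$, so that
\begin{equation}\label{comp}
\alpha_{jk}=\alpha_k\circ\pi_j,\qquad \alpha_k=\sum_j\alpha_{jk}.
\end{equation}

\section{Periodic Toda lattice}

From now on $n\ge3$, $M=\C^n\times(\C^*)^n$ has coordinates $p_i,\e^{q_i}$, and $\omega=\sum dq_i\wedge dp_i$. A tensor is \emph{polynomial} if its entries are polynomials in $p_i$ and $\e^{\pm q_i}$. The integrals are the coefficients of the trace of the monodromy matrix:
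\[
T=L_1\cdots L_n=\begin{pmatrix}A&B\\C&D\end{pmatrix},\qquad
L_i=\begin{pmatrix}\lambda-p_i&-\e^{q_i}\\ \e^{-q_i}&0\end{pmatrix},
\]
\[
t(\lambda)=A+D=\lambda^n+H_1\lambda^{n-1}+\ldots+H_n .
\]
Put $\p=\sum p_i=-H_1$ and $K=\C(H_1,\ldots,H_n)$. We regard the generic level set as a variety over $K$. Statements over the algebraic closure $\bar K$ may be read on a very general complex level set.

The spectral curve $\cC$ is the hyperelliptic curve $w+w^{-1}=t(\lambda)$ of genus $g=n-1$, completed by two points $\infty_\pm$, where $\operatorname{div}w=n\infty_--n\infty_+$. On the family of these curves
\begin{equation}\label{Om}
\Omega=d\lambda\wedge d\ln w=\sum_{k=1}^n\theta_k\wedge dH_k,\qquad
\theta_k=\frac{\lambda^{n-k}\,d\lambda}{w-w^{-1}} .
\end{equation}
The differentials $\theta_2,\ldots,\theta_n$ are holomorphic, and $\theta_1$ has simple poles at $\infty_\pm$.

Put $U=A+B-C-D$. A point $z\in M$ defines two divisors on $\cC$, of degrees $n$ and $n-1$:
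\[
\cE(z)=\{U=0,\ w=A+B\},\qquad \cD(z)=\{B=0,\ w=D\}.
\]
The points of $\cD$ are the Sklyanin variables. The points of $\cE$ are the Moser variables after the canonical transformation $p_1\to p_1+\e^{-q_1}$, $p_n\to p_n+\e^{q_n}$. Indeed, this transformation turns the first row of $T$ into $(U,B-D)$, and $B-D=-1/w$ on $\cE$. According to \cite{mos75,skl85,ts07a},
\begin{equation}\label{darb}
\omega=\sum_{x\in\cE}\Omega(x)=\sum_{x\in\cD}\Omega(x)+dq_n\wedge d\p .
\end{equation}
The function $\chi=B/(w-A)=(w-D)/C$ has zero divisor $\cD+\infty_-$ and a pole at $\infty_+$, and $\cE=\{\chi=1\}$.

Let $J$ be the Jacobian of $\cC$ and let $G$ be its generalized Jacobian with modulus $\infty_++\infty_-$, an extension of $J$ by a torus $\C^*$. We map the level set to $G$ by $z\mapsto[\cE(z)-\cE_0]$, where $\cE_0=\{w=1\}$. The translation $\e^{q_i}\to\zeta\e^{q_i}$, denoted by $z\mapsto\zeta\cdot z$, multiplies $\chi$ by $\zeta$ and thus becomes the action of the torus. According to \cite{mm79,am91}, the quotient of a generic level set by these translations is the complement in $J$ of $n$ translates of the theta divisor $\Theta$. Therefore
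\begin{equation}\label{level}
\text{generic level set}=G\setminus\{\text{preimages of $n$ translates of }\Theta\}.
\end{equation}
By (\ref{Om}) and (\ref{darb}) the $\alpha_k$ form a basis of invariant forms on $G$. The forms $\alpha_2,\ldots,\alpha_n$ come from $J$, and $\alpha_1=-d\zeta/\zeta$ on the orbits of the torus.

We need two maps and one function. The cyclic shift $\sigma:T\mapsto L_nTL_n^{-1}$ commutes with the flows, so it is a translation of $G$. It replaces $\chi$ by $\e^{q_n}(\lambda-p_n)-\e^{2q_n}/\chi$, whose polar divisor is $\cD+\infty_+$. Hence it translates $J$ by $\varepsilon=[\infty_+-\infty_-]$.

Multiplication by an integer $m\ge1$ in $G$ is a rational map $[m]$ of $M$ to itself. The section $\cE=\cE_0$ is Lagrangian by (\ref{darb}). If $s_k$ are the flow times counted from it, then $\omega=\sum ds_k\wedge dH_k$ and $[m]$ multiplies each $s_k$ by $m$. So
\begin{equation}\label{Psi}
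\Psi=\sigma^l\circ[m],\quad 0\le l<n,\qquad\text{satisfies}\qquad \Psi^*\omega=m\omega,\quad\Psi^*H=H .
\end{equation}

Finally, $\xi=\prod_{x\in\cE}w(x)^{-1}$ is a character of $G$ by Weil reciprocity. Up to sign it is the resultant of the first row of the transformed matrix $T$. Each factor $L_i$ multiplies this resultant by $\pm\e^{q_i}$, so $\xi=\pm\e^{q_1+\ldots+q_n}$.

\subsection{Tensors of the Moser type}

Choose $m,l$ as in (\ref{Psi}), an integer $r$ with $m+nr\ne0$, a nonzero rational function $c(\p)$ and a nonconstant rational function $f(\lambda,w)$. Put
\begin{equation}\label{Phi}
\Phi(z)=c\,\xi(z)^r\cdot\Psi(z),\qquad \kappa=-\frac{r}{m+nr},\qquad
\Omega_\kappa=d(\lambda+\kappa\p)\wedge d\ln w .
\end{equation}
\begin{prop}\label{typeM}
Let $x_j=(\lambda_j,w_j)$ be the points of $\cE(\Phi(z))$. Then
\begin{equation}\label{M}
\omega_j=\frac1m\,\Omega_\kappa(x_j),\qquad \nu_j=f(\lambda_j+\kappa\p,w_j),\qquad j=1,\ldots,n,
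\end{equation}
define by (\ref{dec}) an admissible tensor. We say that it is of the Moser type.
\end{prop}
\begin{pf}
For later use let $c$ be any element of $K^*$. We have $\Phi^*\omega=m\omega+d\ln(c\,\xi^r)\wedge d\p$ and $\prod w_j^{-1}=\xi\circ\Phi=c^n\xi^{m+nr}$. So (\ref{darb}) gives
\begin{equation}\label{sumM}
\sum_j\Omega_\kappa(x_j)=\Phi^*\omega+\kappa\,d\ln(c^n\xi^{m+nr})\wedge d\p
=m\omega+\frac{m}{m+nr}\,d\ln c\wedge d\p .
\end{equation}
For $c=c(\p)$ this is $\sum\omega_j=\omega$. Conditions (\ref{dec2}) are evident, and $\omega_j$ vanishes on a level set because there $x_j$ moves on a curve. The form $\sum\nu_j\omega_j$ is symmetric in the $x_j$, hence rational.
\end{pf}

\subsection{Tensors of the Sklyanin type}

Choose $m,l$ as before. Choose a form $\eta=\eta_1d\lambda+\eta_2dw$ and a nonconstant function $f$, where $\eta_1,\eta_2,f\in\C(\lambda,w,\p)$ satisfy
\begin{equation}\label{eta}
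\partial_w\eta_1=\partial_\lambda\eta_2,\qquad df\wedge(\Omega+\eta\wedge d\p)=0 .
\end{equation}
Thus $\eta$ defines a Hamiltonian system on the $(\lambda,w)$-plane with time $\p$, and $f$ is its first integral. This is the freedom to apply to each separated pair the same canonical transformation, depending on the total momentum.

\begin{prop}\label{typeS}
Let $x_1,\ldots,x_{n-1}$ be the points of $\cD(\Psi(z))$, and put
\begin{equation}\label{S}
\begin{aligned}
&\omega_j=\frac1m\bigl(\Omega(x_j)+\eta(x_j)\wedge d\p\bigr),\qquad \nu_j=f(\lambda_j,w_j,\p),\qquad j<n,\\
&\omega_n=\frac1m\Bigl(\Psi^*dq_n-\sum_{j<n}\eta(x_j)\Bigr)\wedge d\p .
\end{aligned}
\end{equation}
Let $\nu_n$ be a nonconstant rational function with $d\nu_n\wedge\omega_n=0$, for instance a function of $\p$. Then (\ref{dec}) defines an admissible tensor. We say that it is of the Sklyanin type.
\end{prop}
\begin{pf}
We have $\sum\omega_j=\omega$ by (\ref{darb}) and (\ref{Psi}). Conditions (\ref{dec2}) follow from (\ref{eta}), since for $j<n$ the form $\omega_j$ involves only three variables. The rest is as in Proposition \ref{typeM}.
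\end{pf}

\begin{rem}\label{uniq}
For both types $\alpha_{jk}=\theta_k(x_j)/m$ if $k\ge2$. The ratio $\alpha_{j,n-1}/\alpha_{jn}$ is $\lambda_j$, and $\theta_n$ is odd under $w\to1/w$. By (\ref{comp}) the lines $\ell_j$ therefore determine $m>0$ and the points $x_j$. So they determine $(m,l,r,c)$ for the Moser type and $(m,l)$ for the Sklyanin type. The field $\sum\partial/\partial q_i$ is an eigenvector of $N$ for the Sklyanin type only.
\end{rem}

\begin{exam}\label{poly}
The tensor $P_1^{per}$ of \cite{ts07} is of the Moser type with $m=c=1$, $l=r=0$, $f=\lambda$. The tensor $P_1^\star$ of \cite{ts07} is of the Sklyanin type with $m=1$, $l=0$, $\eta=0$, $f=\lambda$ and $\nu_n$ proportional to $\p$.

More generally, a tensor of the Moser type with $m=1$, constant $c$ and $f\in\C[\lambda,w^{\pm1}]$ is polynomial. The regular canonical map $q_i\to q_{i-l}+r\sum q_k+{\rm const}$, $p_i\to p_{i-l}+\kappa\p$ reduces this claim to the case $\Phi={\rm id}$. There, with $W=A+B$ and with $\delta$ denoting the differential on $M$ at fixed $\lambda$,
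\[
\sum_j\nu_j\omega_j=\frac1{2\pi i}\oint f(\lambda,W)\,\frac{\delta W}{W}\wedge\frac{\delta U}{U}\;d\lambda .
\]
The contour encloses the zeros of $U$ and no zeros of $W$. It exists near every point of $M$, because $W(A-C)\equiv1$ modulo $U$. So the form is regular. The same formula with $(B,D)$ in place of $(U,W)$ shows that a tensor of the Sklyanin type with $m=1$, $\eta=0$, $f\in\C[\lambda,w^{\pm1}]$ and $\nu_n\in\C[\p]$ is polynomial.
\end{exam}

Our main result says that there is nothing else.

\begin{theorem}\label{main}
Let $P_1$ be an admissible tensor for the periodic Toda lattice.

{\rm(a)} If $n\ge5$, then $P_1$ is of the Moser type or of the Sklyanin type.

{\rm(b)} If $n\ge3$ and $P_1$ is polynomial, then the same is true, and $m=1$.
\end{theorem}

\section{The generic spectral curve}

\begin{prop}\label{points}
The group $J(K)$ is cyclic of order $n$ with generator $\varepsilon$. The only $K$-points of $\cC$ are $\infty_\pm$. Every character of $G$ is a power of $\xi$.
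\end{prop}
\begin{pf}
The equation of $\cC$ can be solved for $H_n$. So the coordinate ring of $\cC\setminus\{\infty_\pm\}$ over $K$ is a localization of $\C[\lambda,w^{\pm1},H_1,\ldots,H_{n-1}]$ and is factorial. Since $\cC$ has a $K$-point, every element of $J(K)$ is the class of a $K$-rational divisor, and hence of a divisor supported at $\infty_\pm$. The point $\infty_+$ is not a Weierstrass point, so
\begin{equation}\label{gap}
h^0(k\infty_+)=1\qquad\text{for}\quad 0\le k\le n-1 .
\end{equation}
Thus $\varepsilon$ has order exactly $n$.

If $x\in\cC(K)$, then $x+(k-1)\infty_-\sim k\infty_+$ with $1\le k\le n$. The hyperelliptic involution replaces $k$ by $n+1-k$, so we may assume $k\le(n+1)/2\le n-1$. Then (\ref{gap}) gives $x=\infty_+$.

A character of $G$, composed with the Abel map, is a unit on $\cC\setminus\{\infty_\pm\}$. As $\varepsilon$ has order $n$, this unit is a power of $w$ up to a constant. The curve generates $G$, so the character is a power of $\xi$.
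\end{pf}

Take as a base point a polynomial $t$ whose roots are real and far apart. The set $|t|\le2$ of the real axis then consists of $n$ bands. Let $a_1,\ldots,a_n$ be the cycles around the bands and $b_1,\ldots,b_{n-1}$ the cycles over the gaps. They generate $H_1(\cC,\Z)$, and
\[
\sum a_i=0,\qquad a_i\cdot a_j=b_i\cdot b_j=0,\qquad a_i\cdot b_j=\delta_{ij}-\delta_{i,j+1}.
\]
The vanishing cycles in the next statement are known from Seiberg--Witten theory \cite{klt96}.

\begin{prop}\label{mono}
The monodromy group of the family $\cC$ contains the transvections $y\mapsto y\pm(y\cdot\delta)\delta$ for $\delta=b_i$ and for $\delta=b_i'=b_i\pm(a_i-a_{i+1})$, with a suitable sign. Any linear map commuting with a subgroup of finite index is scalar. In particular, $J$ is simple over $\bar K$.
\end{prop}
\begin{pf}
Bring the $i$-th and $(i+1)$-th roots together and keep the others far away. After a shift of $\lambda$ we have $t\approx h(\lambda^2-u)$ near these roots, and the four nearby branch points are approximately $\pm\sqrt{u\pm2/|h|}$. At $u=2/|h|$ the two inner points collide, with vanishing cycle $b_i$. Pass round this value and continue to $u=-2/|h|$. Then the two outer points collide along an arc which follows the two bands and the gap, and crosses the gap once. Its cycle has the form $b_i'=b_i\pm a_i\pm a_{i+1}$, and $b_i'\cdot b_i=\pm2$ fixes the relative sign. The Picard--Lefschetz formula gives the transvections.

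The cycles $b_i,b_i'$ span $H_1(\cC,\Q)$. Their intersection graph is connected, since also
\begin{equation}\label{one}
|b_i'\cdot b_{j}|=1\qquad\text{for}\quad |i-j|=1 .
\end{equation}
A map which commutes with nontrivial powers of these transvections has each $\delta$ as an eigenvector, with equal eigenvalues on intersecting cycles. So it is scalar. This applies to the endomorphisms of $J$ over $\bar K$.
\end{pf}

The monodromy preserves several unimodular lattices. They correspond to the global forms of the gauge group in Seiberg--Witten theory, see \cite{amr22}, and give principally polarized varieties isogenous to $J$ over $K$. We show that for $n\ge5$ only $J$ is a Jacobian. The method, which tests a degeneration against the dual graphs of stable curves, was applied to cubic threefolds in \cite{gw05}.

\begin{prop}\label{schottky}
Let $n\ge5$, let $\Gamma$ be a smooth projective curve over $K$, and let $\phi:J\to J(\Gamma)$ be an isogeny over $K$. Then $\phi$ is a positive integer multiple of an isomorphism of principally polarized abelian varieties.
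\end{prop}
\begin{pf}
\emph{The lattice.} By means of $\phi$ we regard $\Lambda=H_1(\Gamma,\Z)$ as a monodromy invariant lattice in $H_1(\cC,\Q)$. By Proposition \ref{mono} the intersection form of $\Gamma$ is $\rho$ times that of $\cC$, and $\rho>0$ by the Riemann bilinear relations. For $\delta\in\{b_i,b_i'\}$ choose $r_\delta>0$ so that $r_\delta\delta$ is primitive in $\Lambda$. Unimodularity gives $\Lambda\cdot\delta=(\rho r_\delta)^{-1}\Z$. Invariance under the transvection then says that $k_\delta=(\rho r_\delta^2)^{-1}$ is an integer. By (\ref{one}) each $\delta$ has a partner $\delta'$ with $\delta\cdot\delta'=\pm1$. Then $\rho r_\delta r_{\delta'}$ is an integer with square $1/(k_\delta k_{\delta'})$. So all $k_\delta=1$ and all $r_\delta$ are equal.

After rescaling, $\Lambda$ contains all $b_i,b_i'$ and is unimodular for the intersection form of $\cC$. It is enough to show that $\Lambda$ contains the $a_i$, for then $\Lambda=H_1(\cC,\Z)$. Let $\Lambda_0$ be the intersection of $\Lambda$ with the rational span of the $a_i$. It contains $b_i'-b_i$ and has integer intersections with the $b_j$, so
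\begin{equation}\label{between}
\sum\Z\,(a_i-a_{i+1})\subset\Lambda_0\subset\sum\Z\, a_i .
\end{equation}
These are the root and weight lattices of type $A_{n-1}$. Every lattice between them is invariant under the group $S_n$ which permutes the $a_i$.

\emph{The graph.} Take $t=\prod(\lambda-sz_i)$ with generic real $z_i$, and let $s\to\infty$. After rescaling, $\cC$ is the curve $Y^2=\prod(\lambda-z_i)^2-4s^{-2n}$. So the monodromy around $s=\infty$ is $y\mapsto y\pm2n\sum(y\cdot a_i)a_i$. After a finite base change $\Gamma$ has a regular semistable model at $s=\infty$. Let $\mathcal G$ be the dual graph of the special fibre and let $v_e\in\Lambda$ be the vanishing cycle of the edge $e$. The Picard--Lefschetz formula gives
\begin{equation}\label{quad}
\sum_e(y\cdot v_e)^2={\rm const}\sum_i(y\cdot a_i)^2,\qquad y\in\Lambda,\quad {\rm const}>0 .
\end{equation}
Hence the $v_e$ and the $a_i$ span the same $g$-dimensional space. It follows that $H_1(\mathcal G,\Z)=\Lambda/\Lambda_0$, where $y\cdot v_e$ is the coefficient of the edge $e$ in the cycle $y$. The $v_e$ generate the dual lattice $\Lambda_0$, and the nonzero ones are primitive.

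By Mumford's theorem (\cite{os79}, see also \cite[Section 3.2]{cv10}), the Delaunay decomposition of $H_1(\mathcal G,\mathbb R)$ for the lattice $H_1(\mathcal G,\Z)$ and the form (\ref{quad}) is cut out by the hyperplanes $y\cdot v_e\in\Z$, $v_e\ne0$. The lattice and the form are $S_n$-invariant. Therefore the set $V$ of nonzero pairs $\pm v_e$ is $S_n$-invariant.

Contract the edges with $v_e=0$, and all but one of the edges which give the same element of $V$. None of the contracted edges is a loop, so $H_1$ does not change. The new graph has $|V|$ edges and $|V|-g+1$ vertices. If there is more than one vertex, each vertex gives a relation $\sum\pm v_e=0$ between the non-loop edges at it, and such a relation has at least three terms. Thus $3(|V|-g+1)\le2|V|$. In all cases
\[
|V|\le3g-3=3n-6 .
\]

\emph{The orbits.} Let $v=\sum c_ia_i\ne0$ with $\sum c_i=0$. If the $c_i$ take three or more values, the orbit of $\pm v$ has at least $\binom n2$ pairs. If they take two values with multiplicities $k\le n-k$, it has $\binom nk$ pairs for $2k<n$ and $\frac12\binom nk$ pairs for $2k=n$. Now $\binom n2>3n-6$ for $n\ge5$, and $\frac12\binom{n}{n/2}>3n-6$ for even $n\ge8$. So only $k=1$ and $(n,k)=(6,3)$ can occur in $V$.

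In the case $(6,3)$ the orbit has $10$ pairs. It is the whole of $V$, since $10+6>12$, so the graph has $10$ edges and $6$ vertices. In the $S_n$-invariant metric the cosines between these ten vectors are $\pm1/3$, so any three are independent. Then each vertex meets at least four edges, which gives $24\le20$, a contradiction.

Thus $V=\{\pm ha_i\}$ and $\Lambda_0=h\sum\Z a_i$ with $h>0$. By (\ref{between}) $h$ is an integer which divides $(a_1-a_2)\cdot b_2=-1$. So $h=1$.
\end{pf}

\section{Proof of the theorem}

Let $P_1$ be admissible and $n\ge3$.

\subsection{The curve of a pencil}

We begin with the eigenvalues which are integrals of motion. The use of periods in this situation goes back to Brouzet and Fernandes \cite{br90,fe94}.

\begin{prop}\label{const}
If $\nu_j$ is constant on the level sets, then $\ell_j$ is tangent to the orbits of the torus.
\end{prop}
\begin{pf}
Such an eigenvalue is an algebraic function of $H$. Its Hamiltonian field $X_j=\pm\partial/\partial\mu_j$ spans $\ell_j$ and is an invariant field on $G$. Let $\gamma_j$ be the restriction of $d\mu_j$ to the level sets. Since $\alpha_{jk}=\gamma_j\,\partial\nu_j/\partial H_k$, it is a closed rational form on $G$, defined over $\bar K$. It is preserved by $X_j$, and $\gamma_j(X_j)=\pm1$. Let $G_0$ be the identity component of $\ker\xi$, an abelian variety isogenous to $J$.

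Suppose that $X_j$ has a nonzero projection to $J$. As $J$ is simple, the Zariski closure of its flow maps onto $J$, and so it is $G_0$ or $G$. In the first case $\gamma_j$ is $G_0$-invariant and induces a nonzero holomorphic form on $G_0$. In the second case all eigenvalues are constant on $G$, because $X_j$ preserves them. Then all $X_i$ are invariant, so $\gamma_1,\ldots,\gamma_n$ is a basis of invariant forms, and one of them is nonzero on $G_0$. In both cases some eigenvalue $\nu_i=\nu_i(H)$ gives a nonzero holomorphic form $\gamma_i$ on $J$, which depends algebraically on $H$.

Integrate the closed form $\omega_i$ over a continuous family of cycles lying in generic cosets of $G_0$. The result is the closed 1-form $(\oint\gamma_i)\,d\nu_i$ on the base. So the periods of $\gamma_i$ depend on $\nu_i$ only, and $\gamma_i$ is a flat section of $H^1(J,\C)$ over a hypersurface $\nu_i={\rm const}$ in a finite cover of the base. Take this hypersurface through a very general point. By the theorem of the fixed part \cite[4.1.2]{del71}, the flat sections over it form a constant rational Hodge substructure. As $J$ is simple, this is all of $H^1$. By the Torelli theorem $\cC$ is then constant on a set of dimension $n-1\ge2$.

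But a given curve occurs only in a one-dimensional set of polynomials $t$. Indeed, the condition $n\varepsilon=0$ leaves finitely many choices for the conjugate points $\infty_\pm$. They fix $w$ up to sign, and then $\lambda$ up to a root of unity and an additive constant. This contradiction proves the claim.
\end{pf}

\begin{prop}\label{curve}
There are a curve $\Gamma$ of genus $g$, a function $\nu$ and differentials $\vartheta_k$ on it, and a dominant rational map $G\to\Sym^d\Gamma$, $z\mapsto x_1+\ldots+x_d$, all defined over $K$, such that
\[
\nu_j=\nu(x_j),\qquad\alpha_{jk}=\vartheta_k(x_j),\qquad j\le d .
\]
The field $K(\Gamma)$ is algebraically closed in $\C(M)(\nu_j)$, and the induced homomorphism $\phi:J\to J(\Gamma)$ is an isogeny. One of the following holds.

{\rm(S)} $d=n-1$ and $\omega_n\wedge d\p=0$.

{\rm(M)} $d=n$, and $\vartheta_1$ has exactly two poles $x_\pm\in\Gamma(K)$, both simple. The induced map $\Phi$ from $G$ to the degree $n$ part $G'$ of the generalized Picard group of $(\Gamma,x_++x_-)$ is an isogeny followed by a translation.
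\end{prop}
\begin{pf}
Let $\nu_j$ be nonconstant on the level sets. Let $\Gamma_j$ be the smooth projective curve whose function field is the algebraic closure of $\bar K(\nu_j)$ in $\bar K(G)(\nu_j)$, and let $x_j$ be the corresponding algebraic map from $G$ to $\Gamma_j$. Both $d\nu_j$ and $\alpha_{jk}$ vanish on $\ell_i$ for $i\ne j$. So the $x_j$ are independent, and $\alpha_{jk}=a\,d\nu_j$ with $a\in\bar K(G)(\nu_j)$. Since $\alpha_{jk}$ is closed, $a$ is algebraic over $\bar K(\nu_j)$. Hence $\alpha_{jk}$ is the pull-back of a differential on $\Gamma_j$.

For $k\ge2$ this differential is holomorphic. To see this, take a smooth projective model of a finite cover of $G$ on which all $x_i$ and the projection to $J$ are morphisms. By Proposition \ref{const} the constant eigenvalues do not contribute to $\alpha_k$. So on a general fibre of $(x_i)_{i\ne j}$ the form $\alpha_{jk}$ equals the holomorphic form $\alpha_k$, and this fibre maps onto $\Gamma_j$. In particular, some $\Gamma_j$ has positive genus.

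The roots of one irreducible factor of $\Delta$ over $\bar K(G)$ have the same curve and the same differentials. So the factors with nonconstant roots, of degrees $d_i$, give a dominant rational map $G\to\prod\Sym^{d_i}\Gamma^{(i)}$. Its composition with the Abel map is, up to a translation, a homomorphism which factors through $J$. The image generates $\prod J(\Gamma^{(i)})$, so the homomorphism is surjective. Since $J$ is simple, exactly one of the curves, $\Gamma$, has positive genus, and $\phi:J\to J(\Gamma)$ is an isogeny. By surjectivity its factor has degree $d\ge g=n-1\ge2$. The rest of $\Delta$ has degree at most one. So this factor is Galois invariant, and the construction descends to $K$.

If $d=n-1$, then $\nu_n$ is constant on $G$ or its curve is rational. In both cases $\alpha_{nk}=0$ for $k\ge2$. So $\ell_n$ is spanned by the Hamiltonian field of $\p$, and $\omega_n\wedge d\p=0$.

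Let $d=n$. A generic orbit of the torus maps nonconstantly to a generic pencil $|\cL|\simeq\mathbb P^1$ of degree $g+1$. The trace of $\vartheta_1$ under $\Gamma\to|\cL|$ pulls back to $\alpha_1=-d\zeta/\zeta$. For generic $\cL$ and any poles $x,x'$ of $\vartheta_1$, possibly equal, the bundle $\cL(-x-x')$ of degree $g-1$ has no sections. So $\Gamma\to|\cL|$ separates the poles and is unramified at them, and the trace has as many poles as $\vartheta_1$, of the same orders. Hence $\vartheta_1$ has exactly two poles $x_\pm$, both simple. Their residues are opposite nonzero rational numbers, so each pole is defined over $K$. Now $\vartheta_1,\ldots,\vartheta_n$ give a basis of invariant forms on $G'$, and $\Phi$ pulls them back to the $\alpha_k$. So $\Phi$ is an isogeny followed by a translation.
\end{pf}

\begin{prop}\label{theta}
If $P_1$ is polynomial, then $\phi$ is an isomorphism of principally polarized abelian varieties.
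\end{prop}
\begin{pf}
The eigenvalues of $N$ are locally bounded on $M$. Let $x_0$ be a pole of $\nu$. We first find a theta divisor $\Theta'\subset\Pic^d\Gamma$ whose preimage in $G$ misses the level set.

In case (S) take $\Theta'=[x_0+\Sym^{g-1}\Gamma]$. At its generic point the inverse Abel map is regular and one of the $x_j$ equals $x_0$, so an eigenvalue is unbounded.

In case (M) suppose first that $x_0\ne x_\pm$. Then an eigenvalue is unbounded along the preimage of the hypersurface $[x_0+\Sym^g(\Gamma\setminus\{x_\pm\})]\subset G'$. This preimage dominates $J$, so it meets the level set by (\ref{level}), which is impossible. Hence $x_0$ is one of $x_\pm$, and we take $\Theta'=[x_++x_-+\Sym^{g-1}\Gamma]$. A point of $G'$ is a bundle $\cL$ with an identification of its fibres at $x_\pm$, and $\sum x_j$ is the divisor of a section which respects this identification. For generic $\cL\in\Theta'$ we have $h^0(\cL)=2$ and $h^0(\cL(-x_+-x_-))=1$. For a generic identification the section is therefore unique up to a factor, and it vanishes at both $x_\pm$. By continuity an eigenvalue is unbounded near such a point.

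By (\ref{level}), the preimage of $\Theta'$ in $J$ is in both cases a union of translates of $\Theta$. It is connected, being an ample divisor in dimension $g\ge2$. It is normal, being \'etale over the theta divisor of a Jacobian, which is normal \cite[Chapter IV]{acgh}. So it is reduced and irreducible, that is, a single translate of $\Theta$. Thus $\phi$ pulls back a principal polarization to the principal polarization of $J$, and $\deg\phi=1$.
\end{pf}

\subsection{The separated variables}

Assume the hypothesis of (a) or (b) in Theorem \ref{main}. By Propositions \ref{schottky} and \ref{theta}, $\phi$ is $m$ times an isomorphism of polarized Jacobians, where $m\ge1$, and $m=1$ in case (b). For a hyperelliptic curve every such isomorphism over $K$ comes from a $K$-isomorphism of the curves \cite{se01}. So we may put $\Gamma=\cC$ and $\phi=[m]$. Note that
\begin{equation}\label{field}
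K(\cC)=\C(\lambda,w,\p,H_2,\ldots,H_{n-1})
\end{equation}
is a field of rational functions in independent variables.

\emph{Case (M).} By Proposition \ref{points}, $\{x_\pm\}=\{\infty_\pm\}$, so $G'\simeq G$ and $\sum x_j=\cE(\Phi(z))$. The linear part of $\Phi$ differs from $[m]$ by a homomorphism to the torus, that is, by some $\xi^r$. The translation part is a $K$-point of $G$, so it is the composition of some $\sigma^l$ with an element $c\in K^*$ of the torus. Thus $\Phi$ has the form (\ref{Phi}) with $c\in K^*$, and $m+nr\ne0$ because $\Phi$ is finite.

Compare the components in (\ref{sumM}). Since the $x_j$ are independent, $m\omega_j$ and $\Omega_\kappa(x_j)$ have the same components. So $m\omega_j=\Omega_\kappa(x_j)+\beta_j$ with a basic form $\beta_j$. The condition $\omega_j\wedge\omega_j=0$ reads $2\Omega_\kappa(x_j)\wedge\beta_j+\beta_j\wedge\beta_j=0$. Contracting it with $v\in\ell_j$ we get
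\[
\Bigl(\sum_k\alpha_{jk}(v)\,dH_k\Bigr)\wedge\beta_j=0 .
\]
The $\vartheta_k$ are linearly independent. So, as $x_j$ moves on a fixed curve, the covectors in brackets span the cotangent space of the base, while $\beta_j$ does not change. Since $n\ge3$, this forces $\beta_j=0$.

Now (\ref{sumM}) gives $dc\wedge d\p=0$, so $c=c(\p)$. The condition $d\nu_j\wedge\omega_j=0$ says that $\nu$ is algebraic over $\C(\lambda+\kappa\p,w)$. By (\ref{field}) it belongs to this field. We have obtained (\ref{M}).

\emph{Case (S).} The maps $z\mapsto[\sum x_j]$ and $z\mapsto[\cD([m]z)]$ differ by an element of $J(K)$. By Proposition \ref{points}, $\sum x_j=\cD(\Psi(z))$ for a suitable $l$. On a hypersurface $\p={\rm const}$ the form $\omega_n$ vanishes, so by (\ref{darb}) and (\ref{Psi}) the restrictions $\beta_j$ of $m\omega_j-\Omega(x_j)$, $j<n$, have zero sum. As before, each $\beta_j$ is basic. Its coefficients are then algebraic over $K$. The $\nu_j$, $j<n$, are conjugate over $\bar K(G)$, so the $\beta_j$ are all equal, and hence zero. Therefore
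\[
m\omega_j=\Omega(x_j)+\eta^{(j)}\wedge d\p
\]
for some 1-form $\eta^{(j)}$. By $\omega_j\wedge\omega_j=0$ we may take $\eta^{(j)}=\eta_1d\lambda_j+\eta_2dw_j$ with $\eta_1,\eta_2\in\C(M)(\nu_j)$.

The conditions $d\omega_j=0$ and $d\nu_j\wedge\omega_j=0$ show that $\eta_1$, $\eta_2$ and $f=\nu_j$ depend only on $\lambda_j,w_j,\p$ and satisfy (\ref{eta}). By (\ref{field}) and Proposition \ref{curve}, the field $\C(\lambda_j,w_j,\p)$ is algebraically closed in $\C(M)(\nu_j)$. So these three functions are rational, and by conjugacy they are the same for all $j<n$. Finally, $\omega_n=\omega-\sum_{j<n}\omega_j$, and $\nu_n$ is rational as the root of a linear factor of $\Delta$. We have obtained (\ref{S}), and Theorem \ref{main} is proved. \hfill$\square$

\section{Incompatible and exceptional pencils}

\begin{prop}\label{incomp}
Let $P_1$ and $P_1'$ be of the Moser type, and suppose that $n\ge5$ or that both are polynomial. They are compatible if and only if they have the same parameters $(m,l,r,c)$.
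\end{prop}
\begin{pf}
If the parameters agree, then $P_1+sP_1'$ corresponds to $f+sf'$ and is Poisson.

Conversely, let the tensors be compatible. Let $N$ and $N'$ now denote the recursion operators restricted to the tangent spaces of the level sets. Both have simple spectrum. By Remark \ref{uniq} it is enough to show that they commute. Suppose that they do not.

For all but finitely many $s$ the tensor $P_1+sP_1'$ is admissible and $\sum\partial/\partial q_i$ is not an eigenvector. By Theorem \ref{main} it is of the Moser type. Choose an infinite sequence of such $s$ with the same integers $m,l,r$, and fix a very general point $z$. By (\ref{M}), in the coordinates $\alpha_k$ the eigenvectors of $N+sN'$ at $z$ are
\[
v(\lambda)=\bigl(\lambda^{n-1}+\kappa t'(\lambda),\lambda^{n-2},\ldots,1\bigr),
\quad\text{where}\quad U_c(\lambda)=A-D+cB-c^{-1}C=0 .
\]
Here $A,B,C,D$ are taken at the point $\xi(z)^r\cdot\Psi(z)$, and the number $c$ depends on $s$. Any $n$ different vectors $v(\lambda)$ are independent, since $1+n\kappa\ne0$.

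Different $s$ give different $c$, as $N$ and $N'$ do not commute. Consider the set of all $c\in\C^*$ for which the roots of $U_c$ give eigenvectors of some $N+sN'$. It is constructible and infinite, so it has finite complement. For generic $\lambda$ the equation $U_c(\lambda)=0$ has discriminant $t^2-4\ne0$, and its solutions $c\ne c'$ both lie in this set. Let $s,s'$ be the corresponding parameters. If $s\ne s'$, then $v(\lambda)$ is an eigenvector of $N$, which is false for generic $\lambda$. If $s=s'$, then the roots of $U_c\ne U_{c'}$ give at least $n+1$ eigenvectors of $N+sN'$ in general position. Then $N+sN'$ is scalar, so $N$ and $N'$ commute. Both cases are contradictory.
\end{pf}

Together with Example \ref{poly} this gives, for every $n\ge3$, pairwise incompatible polynomial tensors indexed by $(l,r,c)\in\Z/n\times\Z\times\C^*$.

\begin{exam}\label{four}
Theorem \ref{main}(a) is false for $n=4$. The reason is the coincidence of root systems $A_3=D_3$. The lattices of type $D_n$ were separated by Kuznetsov \cite{kuz97}, and we give a direct construction.

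Shift $\lambda$ by $\p/4$, so that $t=\lambda^4+h_2\lambda^2+h_3\lambda+h_4$. In the new variable (\ref{darb}) becomes $\omega=\omega'+\gamma\wedge d\p$, where $\omega'=\sum_{x\in\cD}\Omega(x)$ and $\gamma$ is a closed rational form. Let $\mu$ be the sum of two roots of $t(\lambda)=w+w^{-1}$, and put $u=\mu^2$. The resolvent cubic gives
\[
R(u)+4u(w+w^{-1})=0,\qquad R=u^3+2h_2u^2+(h_2^2-4h_4)u-h_3^2 .
\]
The quotient of this curve by $(\mu,w)\to(-\mu,1/w)$ is the genus three curve
\[
\Gamma:\quad Y^2=u(R^2-64u^2),\qquad Y=4\mu^3(w-w^{-1}).
\]
The family of these curves carries the form
\[
\widetilde\Omega=d\mu\wedge d\ln w=-\sum_{k=2}^4\frac{\partial R}{\partial h_k}\,\frac{du}{2Y}\wedge dh_k ,
\]
whose components are a basis of holomorphic differentials on $\Gamma$.

To $x=(\lambda,w)\in\cC$ assign the three points of $\Gamma$ with the same $w$ and with $\mu=\lambda+\lambda'$, where $\lambda'$ runs over the other roots. These values of $\mu$ add up to $2\lambda$, so the sum of $\widetilde\Omega$ over the three points is $2\Omega(x)$. Thus $\cD$ gives a divisor of degree $9$ on $\Gamma$ over which $\widetilde\Omega$ sums to $2\omega'$. The components of $\omega'$ are independent, so the class of this divisor is generic. It equals $[y_1+y_2+y_3+6\infty]$ for a unique unordered triple $y_j\in\Gamma$.

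By Abel's theorem the form $\sum\widetilde\Omega(y_j)-2\omega'$ is basic. It changes sign under $w\to1/w$, which acts trivially on the base, so it is zero. By Proposition \ref{split},
\[
\omega_j=\tfrac12\,\widetilde\Omega(y_j),\quad\nu_j=u(y_j)\quad(j\le3),\qquad \omega_4=\gamma\wedge d\p,\quad\nu_4=\p
\]
define an admissible tensor.

This tensor is not of the Moser type, because $\sum\partial/\partial q_i$ is an eigenvector. For the Sklyanin type, the covectors $\omega(\ell_j,\cdot)$ with $j\le3$ are proportional to $\lambda_j^2dh_2+\lambda_jdh_3+dh_4$ modulo $d\p$. Here they are proportional to $(\nu_j^2+h_2\nu_j)dh_2-h_3dh_3-2\nu_jdh_4$. Agreement would require $h_3^2=-2\nu_j^2(\nu_j+h_2)$, which is impossible since $\nu_j$ is not constant on the level sets.
\end{exam}

\section{Conclusion}

For the periodic Toda lattice with $n\ge5$ particles, every rational pencil with independent eigenvalues is obtained from the Moser or the Sklyanin variables by the formulae (\ref{M}) and (\ref{S}). For polynomial pencils this holds for all $n\ge3$, and the multiplication on the Jacobian is then absent.

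Some questions are not settled here. We have not classified the non-polynomial pencils for $n=3$ and $n=4$, and we do not know whether an exceptional one exists for $n=3$. Example \ref{poly} gives only sufficient conditions on the functional parameters for a tensor with $m=1$ to be polynomial. The open lattice, whose spectral curve is rational, is outside the scope of our proof.

\end{document}
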